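\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Monotonicity, spatial chaos, and uniqueness of traveling waves for an attraction chemotaxis model with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the traveling waves of the chemotaxis system
$$
u_t=u_{xx}-\chi(uv_x)_x+u(1-u),\qquad 0=v_{xx}-v+u,\qquad x\in\RR,
$$
when the attraction $\chi>0$ is not small. For every $\chi>0$, we prove that a monotone wave connecting $(1,1)$ and $(0,0)$ with speed $c$ exists if and only if $c\ge 2\max\{1,\sqrt\chi\}$. Our main result is that strong attraction makes the set of waves chaotic. Let $\beta\in(1/2,1)$ and let $\chi$ be large. At every speed $2\le c\le\chi^\beta$ there is a continuum of traveling waves, whose wakes consist of clusters of spikes arranged in any prescribed order, and there are infinitely many periodic wave trains. If also $c\ge2\sqrt\chi$, there are infinitely many waves connecting $(1,1)$ and $(0,0)$. The range of exponents is sharp up to its endpoint: for every $\chi>0$, the wave is unique up to translation when $c\ge 2000(1+\chi)$.
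\end{abstract}

\noindent\textbf{Keywords}. Traveling waves, chemotaxis, logistic source, monotonicity, non-uniqueness, spikes, topological horseshoe.

\medskip
\noindent\textbf{AMS Subject Classification (2020)}: 35C07, 34C28, 34C37, 35Q92, 92C17.

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper deals with the parabolic-elliptic system
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(1-u),&x\in\RR,\\
0=v_{xx}-v+u,&x\in\RR,
\end{cases}
\end{equation}
with $\chi>0$. It models a population of density $u$ that diffuses, grows logistically, and climbs the gradient of a chemical $v$ which it secretes. A solution $(U,V)(x-ct)$ with speed $c>0$ satisfies
\begin{equation}\label{profile}
U''+cU'-\chi(UV')'+U(1-U)=0,\qquad V''-V+U=0 .
\end{equation}
We consider only bounded positive solutions of \eqref{profile} on $\RR$. As in \cite{HR}, such a solution is a \emph{traveling wave} if $U(\infty)=0$ and $\liminf_{x\to-\infty}U(x)>0$. A traveling wave is a \emph{front} if it connects $(1,1)$ and $(0,0)$, that is, if $U(-\infty)=1$. A nonconstant periodic solution is a \emph{wave train}.

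For $\chi=0$, one has the Fisher--KPP equation. It has exactly one wave for each $c\ge2$, up to translation, and this wave is a monotone front. The basic question about \eqref{main} is how much of this picture survives chemotaxis. The following is known.

\begin{itemize}
\item (\emph{Weak attraction}). Waves were constructed for $\chi<1$ in \cite{NPR}. For $\chi<1/2$, there is a front for every $c\ge2$ \cite{SSX}.

\item (\emph{Strong attraction}). For every $\chi>0$, there is a traveling wave of some speed, and every wave has $c\ge 2$ \cite[Theorem 1.1]{HR}. The behavior of this wave at $-\infty$ is not determined there. Simulations of the Cauchy problem in \cite{HR} show patterns behind the leading edge when $\chi>4$.

\item (\emph{Monotonicity and uniqueness}). Shen \cite{Shen} studies a version of \eqref{main} with general power nonlinearities, and constructs monotone fronts when $\chi\le0$. For \eqref{main} with $\chi<1$, that paper also proves uniqueness and stability of sufficiently fast fronts satisfying a prescribed upper bound and decay rate. It conjectures that oscillatory traveling waves exist when $\chi$ is not small \cite[Remark 1.3(2)]{Shen}.
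\end{itemize}

Thus little is known about the shape or the number of waves once the attraction is strong. The contributions of this paper are as follows.

\begin{itemize}
\item (\emph{Exact monotonicity threshold}). We find all $(\chi,c)$ with $\chi>0$ for which a monotone front exists. In particular, fronts exist for every $\chi>0$.

\item (\emph{Non-uniqueness and spatial chaos}). For large $\chi$, a single speed carries uncountably many waves. This includes the speed $c=2$. These waves oscillate without damping, which proves the conjecture on oscillatory waves for \eqref{main}. Uniqueness also fails among fronts.

\item (\emph{The scale at which uniqueness returns}). Chaos is present up to the speed $\chi^\beta$, for any $\beta<1$, whereas uniqueness holds above a constant multiple of $1+\chi$.
\end{itemize}

\subsection{Statements of the main results}

\begin{theorem}[Existence of monotone fronts]\label{mono-thm}
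Let $\chi>0$. A traveling wave with speed $c$ and non-increasing $U$ exists if and only if
\begin{equation}\label{threshold}
c\ge2\max\{1,\sqrt\chi\}.
\end{equation}
Under \eqref{threshold}, there is a front with $U'<0$ and $V'<0$. If $2\le c<2\sqrt\chi$, then $U-1$ changes sign infinitely often for every front.
\end{theorem}

A \emph{spike} of a solution is a bounded component of $\{U>1/4\}$. Two spikes belong to the same \emph{cluster} if they lie in the same component of $\{V>1/\chi\}$. The \emph{code} of a solution lists the numbers of spikes in its clusters, from left to right. Translation does not change the code.

\begin{theorem}[Spatial chaos of traveling waves]\label{chaos-thm}
Let $\beta\in(1/2,1)$ and let $N\ge2$ be an integer. There is $\chi_0=\chi_0(\beta,N)$ such that the following hold for all $\chi\ge\chi_0$ and $2\le c\le\chi^\beta$. All sequences below have entries in $\{1,\dots,N\}$.
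\begin{itemize}
\item[(1)] Every sequence $(\dots,k_{-2},k_{-1})$ is the code of a traveling wave with speed $c$. Hence there is a continuum of waves with speed $c$, no two of which are translates, and none of which has a limit at $-\infty$.
\item[(2)] Every sequence $(k_j)_{j\in\mathbb Z}$ is the code of a bounded solution of \eqref{profile} with $\inf U>0$. If the sequence is periodic, the solution can be taken to be a wave train.
\item[(3)] If also $c\ge2\sqrt\chi$, every finite sequence is the code of a front with speed $c$. Hence infinitely many fronts with speed $c$, no two of which are translates, coexist with a monotone front.
\end{itemize}
\end{theorem}

\begin{theorem}[Uniqueness of fast waves]\label{uniq-thm}
Let $\chi>0$ and $c\ge2000(1+\chi)$. Up to translation, there is exactly one traveling wave with speed $c$, and it is a monotone front.
\end{theorem}

\subsection{Remarks}

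\begin{remark}
\emph{On Theorem \ref{mono-thm}.} The condition $c\ge2\sqrt\chi$ says that the characteristic roots at $(1,1)$ are real. Fang and Zhao \cite{FZ} proved a criterion of this kind for the nonlocal Fisher--KPP equation. Our proof is a Wa\.zewski-type shooting argument in an explicit region of phase space. An independent work in progress by Z.-A. Wang and collaborators on monotonicity and stability is mentioned in \cite[Remark 1.5]{Shen}. We have not seen it.
\end{remark}

\begin{remark}
\emph{On Theorem \ref{chaos-thm}.}
\begin{itemize}
\item[(1)] (\emph{Mechanism}). Read a profile from left to right. Near $(0,0)$, the signal $V$ can grow exponentially while $U$ is still tiny. The cells then collect in a narrow spike, whose height depends very sensitively on the passage near $(0,0)$. After a low spike, $U$ becomes negative. After a high spike, $V$ becomes negative. In between, the profile can either form another spike or return close to $(0,0)$, and this choice can be repeated indefinitely.

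\item[(2)] (\emph{Related work and methods}). Spikes and temporal chaos in logistic chemotaxis models were studied numerically and by formal asymptotics in \cite{PH,KWA}. For a nonlocal KPP equation with a one-sided kernel, several kinds of waves can share one speed \cite{HKNT}. We know of no earlier non-uniqueness result for the waves of \eqref{main}. The topological tool we use, stretching along paths, comes from \cite{KY,PZ}. The work here lies in verifying it for \eqref{profile}, uniformly in $c$.

\item[(3)] (\emph{Leading edge}). For $c>2$, every wave has a translate with $U\sim e^{-\kappa x}$ at $+\infty$, where $\kappa=(c-\sqrt{c^2-4})/2$ (Lemma \ref{tail-lm}). So prescribing this decay does not restore uniqueness.
\end{itemize}
\end{remark}

\begin{remark}
\emph{On the scope of the results.} Theorem \ref{uniq-thm} assumes no bound or decay rate for the wave, and it shows that Theorem \ref{chaos-thm} fails for $\beta>1$. Its constant is not optimized, and for small $\chi$ the range of speeds in \cite{Shen} is larger. We do not compute $\chi_0$, and we make no claim about stability. We also leave open whether a wave converging to $(1,1)$ exists whenever $2\le c<2\sqrt\chi$.
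\end{remark}

Section 2 contains the phase space formulation. Theorems \ref{mono-thm}, \ref{chaos-thm}, and \ref{uniq-thm} are proved in Sections 3, 4, and 5, respectively.

\section{Preliminary lemmas}

Since no wave has $c<2$ \cite[Theorem 1.1]{HR}, we assume $c\ge2$ from now on. Put
$$
\delta=1/\chi,\qquad w=\chi U,\qquad z=\chi V,\qquad y=c-z',\qquad f=w'+yw .
$$
Then \eqref{profile} becomes
\begin{equation}\label{ode}
w'=f-yw,\qquad f'=\delta w^2-w,\qquad z'=c-y,\qquad y'=w-z .
\end{equation}
We call $X=(w,f,z,y)$ the state and refer to $x$ as time. The equilibria are $O=(0,0,0,c)$ and $P=(\chi,c\chi,\chi,c)$. Define
\begin{gather*}
R=z+z',\qquad L=z-z',\qquad q=\tfrac12RL-w,\qquad E=\tfrac12(z^2-y^2)-w,\\
A=f+q,\qquad B=f+(c-1)q .
\end{gather*}
Note that $(w,f,R,L)$ are also coordinates on the phase space. Differentiation gives
\begin{gather}
R'=R-w,\qquad L'=w-L,\qquad q'=cw-f,\qquad E'=cz-f,\label{RL}\\
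\begin{aligned}
A'&=-A+\tfrac12RL+(c-2)w+\delta w^2,\\
B'&=-(c-1)B+\tfrac12(c-1)^2RL+(c-2)w+\delta w^2 .
\end{aligned}\label{AB}
\end{gather}
Where $w>0$, the functions $\sigma=w'/w$ and $r=f/w=\sigma+y$ satisfy
\begin{equation}\label{sigma}
r'=\delta w-1-r\sigma,\qquad \sigma'=-r\sigma+z-1-(1-\delta)w .
\end{equation}
Let
$$
\Omega=\{w>0,\ R\ge0,\ L\ge0,\ A\ge0,\ B\ge0\}.
$$
In $\Omega$ we have $|z'|\le z$, and so $y\le c+z$.

\begin{lemma}\label{basic-lm}
\begin{itemize}
\item[(1)] Unless $w\equiv0$, all zeros of $w$ are simple. An orbit starting in $\Omega$ can leave it only through $w=0$ or through $R=0$. It does so transversally, and not through both at once.
\item[(2)] The orbit of a bounded positive solution of \eqref{profile} is bounded and lies in $\Omega$, with $A>0$.
\item[(3)] A bounded forward orbit with $w\ge0$ and $\int^\infty w<\infty$ converges to $O$.
\end{itemize}
\end{lemma}

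\begin{proof}
(1) The plane $w=f=0$ is invariant, so the zeros of $w$ are simple. While $w>0$ and $R\ge0$, the functions $e^xL$, $e^xA$, and $e^{(c-1)x}B$ are strictly increasing, by \eqref{RL} and \eqref{AB}. At $R=0$, we have $R'=-w<0$. If $w=R=0$ at the exit time, then $0<A=f=w'\le0$, which is impossible.

(2) Boundedness of $V$ gives $R=\int_x^\infty e^{x-t}w\,dt$ and $L=\int_{-\infty}^xe^{t-x}w\,dt$. These are positive and bounded. Then $w$ is a bounded solution of a linear second order equation with bounded coefficients, so $w'$ is bounded. Integrating \eqref{AB} from $-\infty$ gives $A,B>0$.

(3) An orbit in the $\omega$-limit set is bounded on $\RR$ and has $w\equiv0$. It follows that $f\equiv R\equiv L\equiv0$.
\end{proof}

We shall use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. If the coefficient matrix of a linear system converges exponentially to a matrix with distinct eigenvalues $\mu_j$ and eigenvectors $e_j$, then the system has a basis of solutions $e^{\mu_jx}(e_j+o(1))$ as $x\to\infty$.

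\begin{lemma}\label{tail-lm}
Let $c>2$ and $\kappa=(c-\sqrt{c^2-4})/2$. Every traveling wave has a translate with $e^{\kappa x}U(x)\to1$ as $x\to\infty$. Two waves normalized in this way differ by $O(e^{-x})$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The orbit converges to $O$, whose eigenvalues are $1>-\kappa>-1>-1/\kappa$. So the convergence is exponential. Regard the first two equations of \eqref{ode} as a linear system for $(w,f)$. By Levinson's theorem, either $e^{\kappa x}w$ has a positive limit, or $w,f=O(e^{-x/\kappa})$. In the second case, $R=O(e^{-x/\kappa})$ and $e^xA\to0$. This is impossible, since $e^xA$ is positive and increasing.

The difference of two orbits solves a linear system whose matrix converges exponentially to the linearization at $O$. The eigenvector for $-\kappa$ has a nonzero $w$-component. So this mode is absent from the difference of two normalized waves.
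\end{proof}

\section{Existence of monotone fronts and proof of Theorem \ref{mono-thm}}

Put $\psi=1-V$ and $\rho=1-U=\psi-\psi''$. Then \eqref{profile} is equivalent to
\begin{equation}\label{fourth}
p(\partial_x)\psi=\chi(\rho\psi')'+\rho^2,\qquad p(\mu)=(\mu^2+c_1\mu-1)(\mu^2+c_2\mu-1),
\end{equation}
where $c_1+c_2=c$ and $c_1c_2=\chi$. If $c^2\ge4\chi$, we take $0<c_2\le c/2\le c_1$. The roots of $p$ then satisfy $\mu_4\le\mu_3<0<\mu_1\le\mu_2<1$, and $\mu_2^2+c_2\mu_2=1$.

Define
$$
S=-w',\qquad D=f-(c-1)w,\qquad J=S'+(y-\tfrac c2)S=w\big(1+(1-\delta)w-z\big)-\tfrac c2S,
$$
and
$$
\cM=\{0<w<\chi,\ \ z'\le0,\ \ R\ge0,\ \ S>0,\ \ D>0,\ \ J>0,\ \ L>w\}.
$$

\begin{lemma}\label{M-lm}
Assume \eqref{threshold}. An orbit starting in $\cM$ can leave it only through one of the faces $z'=0$ and $R=0$. These faces are disjoint and are crossed transversally. An orbit which never leaves $\cM$ converges to $O$.
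\end{lemma}

\begin{proof}
From \eqref{ode}, we obtain
\begin{gather*}
w'=D+(c-1-y)w,\qquad S'=J+(\tfrac c2-y)S,\qquad (L-w)'=-(L-w)+S,\\
D'=-(c-1)D+(c-2)w+\delta w^2-(c-1)wz',\\
J'=-\tfrac c2J-wz'+S\Big[\tfrac{c^2}4-1-(1-2\delta)w-(\tfrac c2-1)z'+(L-w)\Big].
\end{gather*}
In $\cM$ the bracket is nonnegative, because $c^2/4-1\ge(\chi-1)_+\ge(1-2\delta)w$. Also $w$, $z$, and $f>0$ are non-increasing in $\cM$, so the orbit stays bounded there. Hence each function $g$ among $w,S,L-w,D,J$ satisfies $g'\ge-Cg$, and stays positive up to and including the exit time.

On $z'=0$ we have $z''=L-w>0$, and on $R=0$ we have $R'=-w<0$. The two faces are disjoint since $L>0$. Finally, an orbit remaining in $\cM$ has $f'\le-(1-\delta w(0))w$ and $f>0$. So Lemma \ref{basic-lm}(3) applies.
\end{proof}

\begin{lemma}\label{arc-lm}
Assume \eqref{threshold}. Arbitrarily close to $P$, there is an arc $\Gamma\subset\cM$ whose backward orbits stay in $\cM$ and converge to $P$. One endpoint of $\Gamma$ lies on $z'=0$. The orbit of the other endpoint leaves $\cM$ through $R=0$.
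\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct $\Gamma$. Put $\Sigma=\mu_1+\mu_2$ and $\Pi=\mu_1\mu_2$. The local unstable manifold of $P$ has coordinates $(\psi,\psi')$, and on it $\psi''=\Sigma\psi'-\Pi\psi$ up to quadratic terms. Since $p(k\mu_2)\ne0$ for all integers $k\ge2$, it contains a solution
$$
\psi_*=e^{\mu_2x}+O(e^{2\mu_2x})\qquad(x\to-\infty),
$$
where the expansion may be differentiated. For small $\psi_0>0$, let $\Delta$ be the part of the manifold where $0<\psi\le\psi_0$, between the ray $\psi'=0$ and the orbit of $\psi_*$.

Near $P$, we have $D>0$ and $R>0$. The functions $\delta(\chi-w)$, $\delta S$, $\delta(L-w)$, $\delta J$ have linear parts $\rho$, $\rho'$, $\psi'-\psi''$, $\rho''+\frac c2\rho'$. These are positive at $(\psi,\psi')=(1,\mu_2)$, since $0<\mu_2<1$. At $(1,0)$ they equal
$$
1+\Pi,\qquad \Sigma\Pi,\qquad\Pi,\qquad\Pi\big(\Sigma^2-\Pi+\tfrac c2\Sigma-1\big).
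$$
The last number is positive because $\Sigma^2-\Pi+\frac c2\Sigma>\mu_2^2+c_2\mu_2=1$. Therefore $\Delta\subset\cM$ for small $\psi_0$. On $\psi'=0$ we have $\psi''<0$, so $\Delta$ is invariant backward in time. Let $\Gamma=\Delta\cap\{\psi=\psi_0\}$.

\smallskip
\noindent\textbf{Step 2.} We follow $\psi=\psi_*$ while it is in $\cM$. Put
$$
\psi_1=\psi'-\mu_2\psi,\qquad \psi_2=\psi_1'-\mu_1\psi_1,\qquad\psi_3=\psi_2'-\mu_3\psi_2 .
$$
All three are $O(e^{2\mu_2x})$ at $-\infty$. As long as $\psi''>0$, the right side of \eqref{fourth} is positive, so $\psi_3'-\mu_4\psi_3>0$. Integrating three times from $-\infty$ gives $\psi_3,\psi_2,\psi_1>0$. Then $\psi''=\mu_2\psi'+\mu_1\psi_1+\psi_2$ cannot vanish. Hence $\psi'>\mu_2\psi$ throughout. Since $\psi\le1$ in $\cM$, the orbit leaves $\cM$, and it does so with $z'<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono-thm}]
Assume \eqref{threshold}. The points of $\Gamma$ whose orbits leave through $z'=0$, and those whose orbits leave through $R=0$, form two disjoint nonempty open subsets of $\Gamma$. Since $\Gamma$ is connected, some orbit stays in $\cM$ for all time. It connects $P$ to $O$, with $w'<0$ and $z'<0$.

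Now let $2\le c<2\sqrt\chi$. Then $c_1=\bar c_2$ is not real and has positive real part. Each factor of $p$ has two non-real roots, whose real parts have opposite signs. So $P$ is hyperbolic, and it is a focus on its two-dimensional unstable manifold. The linear part of $\rho$ is nonzero on this manifold, because $p(\pm1)\ne0$. Hence $\rho$ changes sign infinitely often along every front. A wave with monotone $U$ has a positive limit at $-\infty$, which must be $1$. So no such wave exists.
\end{proof}

\section{Spatial chaos and proof of Theorem \ref{chaos-thm}}

In this section, $\beta$ and $N$ are fixed, $\chi$ is large, and $2\le c\le\chi^\beta$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\chi\to\infty$. They are uniform in $c$ and in the orbits considered. Put
$$
\Lambda=\ln\chi,\qquad Y_*=\Lambda\sqrt{c\chi},\qquad Z=\Lambda^2Y_*,\qquad\eta=\chi^{-30},\qquad R_*=\chi^9\eta,\qquad\varepsilon=\frac{1-\beta}5 .
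$$
Then
$$
c+\sqrt\chi=o(Y_*),\qquad Z\le\chi^{1-2\varepsilon},\qquad\delta Y_*^3=cZ .
$$

\subsection{Sections and stretching relations}

We use the following compact subsets of $\Omega$, where $1\le k\le N$:
\begin{align*}
\cQ&=\Big\{f=\eta,\ \ 0\le R\le R_*,\ \ 0\le L\le\chi^8\eta,\ \ \frac\eta\chi\le w\le\frac{(1-\chi^{-5})\eta}{c-1}\Big\},\\
\cL_k&=\big\{X\in\Omega:\ w=1,\ \ \sqrt\chi\le-y\le Y_*,\ \ |f|\le\sqrt\chi/10,\ \ q\le kc\Lambda\sqrt\chi\big\},\\
\cD&=\big\{X\in\Omega:\ w\le\chi/4,\ \ w'\le0,\ \ z\le Z,\ \ \eta\le f\le cZ,\ \ B\ge\chi^{-2}\big\}.
\end{align*}
(In $\cD$, we have $w\ge f/y\ge\eta/\chi$.) The box $\cQ$ is close to $O$. An orbit in $\cL_k$ is about to form the $k$-th spike of a cluster. An orbit in $\cD$ has just completed a cluster.

For $X\in\cD$, let $\tau_0\ge0$ be the first time at which $R=0$ or $f=\eta$, and let
$$
\cG=\{X\in\cD:\ \tau_0<\infty,\ \ w\le\chi/2\text{ on }[0,\tau_0],\ \ R(\tau_0)\le R_*\}.
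$$
A \emph{crossing} of one of our sets is a path in that set which joins
\begin{itemize}
\item the side $R=0$ to the side $R=R_*$, in the case of $\cQ$;
\item the side $y=-\sqrt\chi$ to the side $y=-Y_*$, in the case of $\cL_k$;
\item a point of $\cG$ with $R(\tau_0)=0$ to a point outside $\cG$, in the case of $\cD$.
\end{itemize}
The orientation of the path plays no role. For two of these sets, we write $\mathcal A\Rightarrow\mathcal B$ if there are a compact set $K\subset\mathcal A$ and a continuous function $\tau:K\to[0,\infty)$ with two properties. First, the orbit of each $X\in K$ lies in $\Omega$ on $[0,\tau(X)]$, and its endpoint $\Psi(X)$ lies in $\mathcal B$. Second, every crossing of $\mathcal A$ has a subpath in $K$ which $\Psi$ maps to a crossing of $\mathcal B$. This relation is transitive.

\begin{proposition}\label{key-prop}
For large $\chi$, the following hold.
\begin{itemize}
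\item[(1)] $\cQ\Rightarrow\cL_1$, along orbit segments with $w\le1$.
\item[(2)] $\cL_k\Rightarrow\cL_{k+1}$ for $k<N$, along segments with $z>1$ and exactly one spike.
\item[(3)] $\cL_k\Rightarrow\cD$ for $k\le N$, along segments with $z>1$ and exactly one spike.
\item[(4)] $\cD\Rightarrow\cQ$, along segments with $w\le\chi/4$.
\item[(5)] Every crossing of $\cQ$ contains a point whose forward orbit stays in $\Omega\cap\{R\le8\}$. Every such orbit has $w\le1$ and converges to $O$.
\end{itemize}
\end{proposition}

\subsection{Estimates along orbits}

The first lemma describes one spike. In it, $w$ is allowed to change sign.

\begin{lemma}\label{spike-lm}
For an orbit starting in $\cL_N$, put $Y=-y(0)$, $s=y/Y$, and $T=\Lambda^2/Y$. Then $c+Y\le z(0)\le2Y_*$, the orbit exists on $[0,T]$, and the following hold.
\begin{itemize}
\item[(1)] Uniformly on $[0,T]$,
\begin{gather*}
z=z(0)+o(Y),\qquad w=\tfrac12Y^2(1-s^2+o(1)),\qquad q=q(0)+cY(1+s+o(1)),\\
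f=f(0)+\delta Y^3\Big(\frac{2+3s-s^3}6+o(1)\Big)-Y(1+s).
\end{gather*}
\item[(2)] $s(T)=1+o(1)$ and $w(T)=f(T)/Y+o(\delta Y^2)$.
\item[(3)] The function $w$ takes the value $\chi/4$ exactly twice, both times transversally. It is positive up to the second of these times, and $s\ge1/2$ from that time on. The orbit lies in $\Omega$ as long as $w>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds for $z(0)$ follow from $L\ge0$ and $z^2=(z')^2+2q+2w$. Put $\xi=Yx\in[0,\Lambda^2]$, $W=w/Y^2$, and $\phi=f/Y^3$. Then
$$
W_\xi=\phi-sW,\qquad s_\xi=W-z/Y^2,\qquad\phi_\xi=\delta W^2-W/Y^2,
$$
with $W(0)=Y^{-2}\le\delta$, $s(0)=-1$, and $|\phi(0)|\le\delta/10$. As long as $|W|,|s|\le2$, we have
$$
|z-z(0)|\le(c+2Y)T=o(Y),\qquad |z|/Y^2\le\chi^{-2\varepsilon},\qquad\phi=O(\delta\Lambda^2).
$$
Since $(W+s^2/2)_\xi=\phi-sz/Y^2$, it follows that
\begin{equation}\label{parabola}
W=\tfrac12(1-s^2)+O(\chi^{-\varepsilon}),\qquad s_\xi=\tfrac12(1-s^2)+O(\chi^{-\varepsilon}).
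\end{equation}

Consider first the initial interval on which $s\le-1/2$. The ratio $\theta=\phi/W$ satisfies $\theta_\xi=O(\delta)-\theta(\theta-s)$ and $|\theta(0)|\le1/10$. So $|\theta|<1/4$, and $W_\xi=(\theta-s)W\ge W/4$. In particular $W>0$, and $s\ge-1-o(1)$ by \eqref{parabola}. Since $W(0)\ge\chi^{-2}$, this interval ends by $\xi=8\Lambda$. Afterwards, by \eqref{parabola}, $s$ increases through $[-1/2,1/2]$, stays in $[1/2,1+o(1)]$, and equals $1+o(1)$ on $[\Lambda^2/2,\Lambda^2]$. Thus the bounds $|W|,|s|\le2$ never fail.

By \eqref{parabola},
$$
\int_0^\xi W=1+s+o(1),\qquad\int_0^\xi W^2=\int_0^\xi\frac{1-s^2}2s_\xi+o(1)=\frac{2+3s-s^3}6+o(1).
$$
This gives the formula for $f$, since $Y\le\delta Y^3$. It also gives the formula for $q$, since $\int_0^T|f|\,dx=O(\delta Y^2\Lambda^4)=o(Y)$. On $[\Lambda^2/2,\Lambda^2]$, we now have $\phi=\phi(\Lambda^2)+o(\delta)$ and $\phi=O(\delta)$. Solving $W_\xi=\phi-sW$ on this interval proves (2).

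The level $w=\chi/4$ is the level $W=\chi/(4Y^2)$, which lies between $\chi^{-1+4\varepsilon}/4$ and $1/4$. For $s\le-1/2$, $W$ is increasing. For $|s|\le1/2$, we have $W\ge3/8-o(1)$. For $s\ge1/2$, we have $W_\xi\le\phi-W/2<0$ at this level, and finally $W(\Lambda^2)=O(\delta)$. This proves the claims about $w$. For $s\le1/2$, we have $R=z+c-y\ge Y/3$. For $s\ge1/2$, we have $q>0$, so $RL>0$ as long as $w>0$. Lemma \ref{basic-lm}(1) completes the proof.
\end{proof}

The second lemma shows that no new spike forms while $f\ge\eta$.

\begin{lemma}\label{nospike-lm}
Suppose that an orbit lies in $\Omega\cap\{z\le2Z,\ f\ge\eta\}$ on $[0,x_1]$, with $w(0)\le\chi/4$ and $w'(0)\le0$. Then $w\le\chi/4$ on $[0,x_1]$.
\end{lemma}

\begin{proof}
Otherwise there are $x_0<x_2$ with $w'(x_0)=0$, $w'>0$ on $(x_0,x_2]$, and $\chi/4<w(x_2)<\chi$. At $x_0$, we have $w=f/y\ge\eta/\chi$. Also $\sigma'(x_0)\ge0$, so $(1-\delta)w(x_0)\le2Z$. On $[x_0,x_2]$, by \eqref{sigma},
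$$
\big(\tfrac12\sigma^2+(1-\delta)w-2Z\ln w\big)'=-r\sigma^2+(z-1-2Z)\sigma\le0 .
$$
Hence $(1-\delta)w(x_2)\le2Z+2Z\ln(\chi^2/\eta)=o(\chi)$, a contradiction.
\end{proof}

The third lemma treats the stretch of low density which precedes a spike.

\begin{lemma}\label{valley-lm}
Suppose that an orbit lies in $\Omega\cap\{w\le1\}$ on $[0,x_1]$, where $x_1>0$, and that
$$
R(0)\ge3,\qquad L(0)\le Y_*,\qquad\max\{R(0),L(0)\}\ge8 .
$$
Then $R\ge3$ and $z\ge4$ on $[0,x_1]$, and $w'(x_1)>0$ if $w(x_1)=1$. If moreover $y(x_1)\ge-Y_*$, then the following hold.
\begin{itemize}
\item[(1)] $x_1\le\Lambda$. On $[0,x_1]$, $f$ is decreasing, and
$$
z\le Z,\qquad f\ge f(0)-\Lambda,\qquad q\le q(0)+\Lambda\big(c+\Lambda+\max\{-f(0),0\}\big).
$$
\item[(2)] If $w'\ge0$, $w\ge\eta^3$, and $y\ge-\sqrt\chi/2$ at some time $x_0$, then $w'\ge0$ and $y>-\sqrt\chi$ on $[x_0,x_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
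By \eqref{RL}, $R$ is increasing, $R\ge1+2e^x$, and $L(0)e^{-x}\le L\le Y_*$. So either $R\ge8$ throughout or $RL\ge16$ throughout. In both cases $z\ge4$. By \eqref{sigma}, $\sigma'>0$ wherever $\sigma=0$. Hence every critical point of $w$ is a strict local minimum, and $w$ reaches $1$ only transversally.

If $y(x_1)\ge-Y_*$, then $R(x_1)=L(x_1)+2(c-y(x_1))\le5Y_*$. This bounds $x_1$ and $z$. The rest of (1) follows from $-1\le f'<0$ and $q'=cw-f$.

In (2), $\sigma\ge0$ persists. The function $h=2\sigma+y+\sqrt\chi/2$ satisfies $h(x_0)\ge0$ and
$$
h'\ge-2\sigma(\sigma+y)+z-3 .
$$
Where $h=0$, we have $\sigma+y<0$, and so $h'>0$. Thus $h\ge0$. Suppose that $y$ reaches $-\sqrt\chi$. Since $y'\ge-Z$, it first spends a time at least $\sqrt\chi/(4Z)$ below $-3\sqrt\chi/4$, and there $\sigma\ge\sqrt\chi/8$. Then $\ln w$ increases by at least $\chi/(32Z)>\ln\eta^{-3}$. This contradicts $w\le1$.
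\end{proof}

The last lemma controls the passage near $O$.

\begin{lemma}\label{origin-lm}
There are absolute constants $\omega_0,C>0$ with the following property. If an orbit starts in $\Omega$ with $R\le1$ and $f,L\le\omega$, where $0<\omega\le\omega_0$, then $w+|f|+L\le C\omega$ as long as it stays in $\Omega\cap\{R\le8\}$.
\end{lemma}

\begin{proof}
The inequality $A\ge0$ gives $w\le f+RL/2$ and $f\ge-RL/2$. As long as $w\le1/2$, $f$ decreases, so $L'\le\omega+(R/2-1)L$. This keeps $L\le2\omega$ while $R\le1$. Once $R\ge1$, we have $R'\ge R/2$, so $R$ reaches $8$ within five units of time. Gronwall's inequality then bounds $L$, and hence $w$ and $|f|$, by a multiple of $\omega$. For small $\omega_0$, the bound $w\le1/2$ never fails.
\end{proof}

\subsection{Proof of Proposition \ref{key-prop}}

Parts (1) and (2) share a continuity argument, which we give first. In each part, $G$ will be a set of initial states whose orbits stay in $\Omega$ until a time $\tau$ at which $w$ reaches $1$ from below, with $y(\tau)\ge-Y_*$. The last portion of each orbit will satisfy the hypotheses of Lemma \ref{valley-lm}.

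Suppose that $\tau$ and the orbit segments are bounded on $G$. A limit of such segments has $w\ge0$, and $w>0$ at both ends. Since the zeros of $w$ are simple, it has $w>0$ throughout. The level $w=1$ is reached transversally. So $G$ is compact, $\tau$ is continuous on $G$, and the points of $G$ with $y(\tau)>-Y_*$ are relatively interior. Put $K=\{X\in G:y(\tau)\le-\sqrt\chi\}$. We conclude:
\begin{itemize}
\item[$(*)$] A path joining a point of $G\setminus K$ to a point outside $G$ has a subpath in $K$ along which $-y(\tau)$ goes from $\sqrt\chi$ to $Y_*$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{key-prop}(1)]
Let $G$ consist of the points of $\cQ$ whose orbits stay in $\Omega$ until the first time $\tau$ with $w=1$, and satisfy $y(\tau)\ge-Y_*$. By Lemma \ref{origin-lm}, every orbit from $\cQ$ satisfies
\begin{equation}\label{tiny}
w+|f|+L=O(\chi^8\eta)=O(\chi^{-22})\quad\text{while it stays in }\Omega\cap\{R\le8\}.
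\end{equation}
So an orbit from $G$ reaches $R=8$ at a first time $t<\tau$, and Lemma \ref{valley-lm} applies on $[t,\tau]$. It gives $|f(\tau)|\le\Lambda+1$ and $q(\tau)\le1+\Lambda(c+\Lambda+1)$. Hence the orbits from $K$ end in $\cL_1$.

\smallskip
\noindent\textbf{Step 1.} We show that $\tau$ is bounded on $G$, for fixed $\chi$ and $c$. Otherwise $t_n\to\infty$ along a sequence of orbits. Since $f'\le-w/2$, we have $\int_0^{t_n}w_n\le1$. So there are subintervals of $[0,t_n]$ whose lengths tend to infinity and on which $\int w_n\to0$. As in Lemma \ref{basic-lm}(3), the states at their midpoints converge to $O$. Applying Lemma \ref{origin-lm} from these midpoints gives $(w_n,f_n)(t_n)\to0$. On $[t_n,\tau_n]$, which has length at most $\Lambda$, the pair $(w_n,f_n)$ solves a linear system with bounded coefficients. So $w_n(\tau_n)\to0$, a contradiction.

\smallskip
\noindent\textbf{Step 2.} The side $R=0$ lies outside $G$. By $(*)$, it remains to show that the side $R=R_*$ lies in $G\setminus K$.

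Take an orbit from this side. By \eqref{tiny}, $R'\ge R/2$ and $z'>0$ while $w>0$ and $R\le8$. Put $\nu=\sigma+1$. The upper bound for $w$ in $\cQ$ gives
$$
\nu(0)=f/w-(c-1)+z'\ge\chi^{-5}.
$$
By \eqref{sigma},
$$
\nu'=\nu z'-\nu^2+(c-2)(1-\nu)+L-(1-\delta)w .
$$
As long as $w=O(\chi^{-22})$, it follows that
\begin{equation}\label{nu}
\nu'\ge\nu(z'-2\nu)\qquad\text{whenever }\chi^{-6}\le\nu\le1 .
\end{equation}
In particular, $(1/\nu)'\le2$ in this range. Hence $\nu\ge\chi^{-6}$ and $w'>-w$ until $R$ reaches $8$, which happens at a time $t\le43\Lambda$.

Let $x_0\ge t$ be the first time with $\nu\ge1$. On $[t,x_0)$, $w$ decreases, so $w$ and $L$ remain $O(\chi^{-22})$ and $z'\ge3$. By \eqref{nu}, $(\ln\nu)'\ge z'/3\ge1$ there. Thus $x_0\le49\Lambda$ and $z(x_0)\le5+18\Lambda$. At $x_0$ we therefore have
$$
w'\ge0,\qquad w\ge(\eta/\chi)e^{-49\Lambda}\ge\eta^3,\qquad y\ge-z\ge-\sqrt\chi/2 .
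$$
By Lemma \ref{valley-lm}(2), $w'\ge0$ and $y>-\sqrt\chi$ from then on, as long as $w\le1$. By Lemma \ref{valley-lm}(1), this cannot last forever. So the orbit reaches $w=1$ with $y>-\sqrt\chi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key-prop}(2)]
We use the notation of Lemma \ref{spike-lm} and restrict to $Y\le2\sqrt\chi$. Every crossing of $\cL_k$ has a subpath in this range which joins $Y=\sqrt\chi$ to $Y=2\sqrt\chi$. Lemma \ref{spike-lm} gives $y(T)>0$ and
\begin{equation}\label{after}
f(T)=f(0)+Y\big(\tfrac23\delta Y^2-2+o(1)\big),\qquad w(T)=f(T)/Y+o(1)\le\tfrac45 .
\end{equation}
It also gives
$$
L(T)=L(0)+(2+o(1))Y,\qquad q(T)=q(0)+(2+o(1))cY .
$$
Since $q(0)+1=R(0)L(0)/2\ge(c+Y)L(0)$, we have $L(0)=o(Y_*)$ and $q(T)\ge(1-o(1))cL(T)$. If $w>0$ on $[0,T]$, then $R(T)\ge2q(T)/L(T)\ge3$ and $8\le L(T)\le Y_*$. So Lemma \ref{valley-lm} applies from time $T$ on. In this case \eqref{after} also gives $f(T)\ge-o(\sqrt\chi)$.

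We claim that, while $w\le1$ after time $T$, $y$ cannot reach $-\sqrt\chi$ with $f\ge1$. Suppose that it does. Then $f\ge1$ from time $T$ up to that moment. Before it, $y$ passes from $0$ to $-1$. This takes a time at least $1/Z$, during which $w'=f-yw\ge1$. At the end of that passage, $w\ge1/Z$ and $w'>0$. This contradicts Lemma \ref{valley-lm}(2).

Let $G$ consist of the points with $Y\le2\sqrt\chi$ whose orbits stay in $\Omega$ until the first time $\tau>T$ with $w=1$, and satisfy $y(\tau)\ge-Y_*$. Then $\tau\le T+\Lambda$. On $K$, the claim and Lemma \ref{valley-lm}(1) give $-o(\sqrt\chi)\le f(\tau)<1$ and
$$
q(\tau)\le q(0)+5c\sqrt\chi+\Lambda\big(c+\Lambda+o(\sqrt\chi)\big)\le q(0)+c\Lambda\sqrt\chi .
$$
So the orbits from $K$ end in $\cL_{k+1}$. They contain exactly one spike, and they have $z>1$.

If $Y=\sqrt\chi$, then $w(T)<0$ by \eqref{after}, so the point is outside $G$. Now let $Y=2\sqrt\chi$. At a first zero of $w$ in $[0,T]$, Lemma \ref{spike-lm} would give $s=1+o(1)$ and hence $w'=f\ge\sqrt\chi$, which is impossible. So $w>0$ on $[0,T]$, and $f(T)\ge\sqrt\chi$. As long as $w\le1$ and $y\ge-\sqrt\chi$ afterwards, we have $f\ge\sqrt\chi-\Lambda\ge1$, so $w$ stays positive. By the claim and Lemma \ref{valley-lm}(1), the orbit returns to $w=1$ with $y>-\sqrt\chi$. Thus the point is in $G\setminus K$, and $(*)$ applies.
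\end{proof}

\begin{proof}[Proof of Proposition \ref{key-prop}(3)]
Let $\tau$ be the second time at which $w=\chi/4$ in Lemma \ref{spike-lm}, and let $K=\{X\in\cL_k:f(\tau)\ge\eta\}$. At time $\tau$, that lemma gives
$$
w'<0,\qquad z\le3Y_*,\qquad 1\le q\le(N+3)cY_*,\qquad f\le\delta Y_*^3=cZ .
$$
So the orbits from $K$ end in $\cD$. Moreover, $f(\tau)<0$ if $Y=\sqrt\chi$. If $Y=Y_*$, then $s(\tau)=1+o(1)$ and $f(\tau)\ge cZ/2$. Hence every crossing has a subpath in $K$ joining a point with $f(\tau)=\eta$ to a point with $Y=Y_*$.

The image of the first point has $\tau_0=0$ and $R\ge2q/L>R_*$. So it lies outside $\cG$.

Restart the orbit of the second point at time $\tau$, so that $R(0),L(0)\le6Y_*$. As long as it is in $\Omega$ and $x\le1$, the inequality $R\ge0$ and \eqref{RL} give
$$
\int_0^xw\le eR(0)\le17Y_* .
$$
It follows that $f\ge cZ/3$ and $z\le Z$. So $w$ does not vanish, and $w\le\chi/4$ by Lemma \ref{nospike-lm}. Suppose that the orbit stays in $\Omega$ on $[0,1]$. Then $w\le34Y_*$ at some time in $[1/2,1]$. At that time, by $q'=cw-f$,
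$$
\tfrac12RL=q+w\le(N+20)cY_*-\tfrac16cZ+34Y_*<0,
$$
which is impossible. So $R$ vanishes while $f>\eta$. That is, the image lies in $\cG$ and has $R(\tau_0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key-prop}(4)]
Take $X\in\cG$. On $[0,\tau_0]$, we have $f\ge\eta$, so the orbit lies in $\Omega$. Also $f'\le-w/2$, so $f\le cZ$.

\smallskip
\noindent\textbf{Step 1.} We bound $z$, $w$, and $\tau_0$. At time $\tau_0$, $y=z+c-R>z$, so $E<0$. Wherever $E>Z^2/2$, we have $z>Z$ and $E'=cz-f>0$. Therefore $E\le Z^2/2$ on $[0,\tau_0]$. At an interior maximum of $z$, we have $y=c$, and so $z^2\le Z^2+c^2+\chi$. If the maximum is attained at $\tau_0>0$, then $z\le R\le R_*$ there. In all cases $z\le2Z$, and Lemma \ref{nospike-lm} gives $w\le\chi/4$.

Next, $y\le3Z$ and $r(0)\le y(0)$. By \eqref{sigma}, $r'<0$ whenever $r\ge y$. So $r\le3Z\le\chi/2$. This gives
$$
w\ge2f/\chi,\qquad f'\le-f/\chi,\qquad\tau_0\le\chi^2 .
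$$
The levels $R=0$ and $f=\eta$ are crossed transversally. These bounds therefore show that $\cG$ is compact, that $\tau_0$ is continuous on $\cG$, and that the points with $R(\tau_0)<R_*$ are interior to $\cG$ in $\cD$. Let $K=\{X\in\cG:f(\tau_0)=\eta\}$. Every crossing of $\cD$ then has a subpath in $K$ along which $R(\tau_0)$ goes from $0$ to $R_*$.

\smallskip
\noindent\textbf{Step 2.} We show that the orbits from $K$ end in $\cQ$. Put $b=B/f$, so that $b(0)\ge\chi^{-4}$. By the definition of $B$, $(c-1)w\ge(1-b)f$. For $b\le1$, \eqref{AB} gives
$$
b'\ge-(c-1)b+(c-2+b)\frac wf\ge\frac{(c-2)\big(1-(c+1)b\big)-b^2}{c-1}.
$$
So $(1/b)'\le1$ whenever $b\le1/(c+1)$. Hence $b\ge\chi^{-4}/2$ on $[0,\tau_0]$. Since $(c-1)A=B+(c-2)f\ge B$, we obtain $f/A\le\chi^5$, and also $L(0)/A(0)\le\chi^4$. Wherever $L\ge A$, \eqref{RL} and \eqref{AB} give
$$
\Big(\frac LA\Big)'\le\frac1A\Big(w-\frac LA\cdot\frac{RL}2\Big)\le\frac{w-RL/2}A\le\frac fA\le\chi^5 .
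$$
Thus $L\le2\chi^7A$ on $[0,\tau_0]$. At time $\tau_0$, we have $A\le\eta+R_*L/2$, and so $L\le\chi^8\eta$. Finally, at time $\tau_0$,
$$
(c-1)w=\eta-B+\tfrac12(c-1)RL\le\big(1-\tfrac12\chi^{-4}+\chi^{18}\eta\big)\eta\le(1-\chi^{-5})\eta .
$$
The lower bound $w\ge\eta/\chi$ was proved in Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key-prop}(5)]
Consider the first exit from $\Omega\cap\{R<8\}$ of the orbits from $\cQ$. One set of points exits through $R=0$. Another exits through $R=8$ or $w=0$. By Lemma \ref{basic-lm}(1) and \eqref{tiny}, these two sets are open and disjoint. They contain the sides $R=0$ and $R=R_*$, respectively. So every crossing contains a point in neither set. An orbit from $\cQ$ which stays in $\Omega\cap\{R\le8\}$ satisfies \eqref{tiny} and $f'\le-w/2$. It converges to $O$ by Lemma \ref{basic-lm}(3).
\end{proof}

\subsection{Proof of Theorem \ref{chaos-thm}}

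For $1\le k\le N$, compose the relations
$$
\cQ\Rightarrow\cL_1\Rightarrow\cdots\Rightarrow\cL_k\Rightarrow\cD\Rightarrow\cQ .
$$
This gives a compact set $K_k\subset\cQ$ and a continuous map $\Psi_k:K_k\to\cQ$, such that every crossing of $\cQ$ has a subpath in $K_k$ which is mapped to a crossing. The orbit from $X\in K_k$ to $\Psi_k(X)$ contains exactly $k$ spikes. They form one complete cluster, because $z>1$ between them and $z<1$ on $\cQ$. By compactness, these orbit segments are uniformly bounded, $w$ has a positive lower bound on them, and their durations are bounded above and away from zero.

\begin{proof}[Proof of Theorem \ref{chaos-thm}(1)]
Fix a crossing of $\cQ$. For each $n$, apply $\Psi_{k_{-n}},\dots,\Psi_{k_{-1}}$ to successive subpaths, and then apply Proposition \ref{key-prop}(5). This produces points $X^n_j\in K_{k_j}$, $-n\le j\le-1$, with $\Psi_{k_j}(X_j^n)=X^n_{j+1}$, such that the forward orbit of $X^n_0$ stays in $\Omega\cap\{R\le8\}$.

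Along a diagonal subsequence, $X^n_j\to X_j$ for every $j\le0$. The same relations hold for the limits. The forward orbit of $X_0$ has $w\ge0$, and hence $w>0$ by Lemma \ref{basic-lm}(1). So it stays in $\Omega\cap\{R\le8\}$, has no spike, and converges to $O$. The full orbit through $X_0$ is therefore a traveling wave with the prescribed code. It satisfies $\liminf_{x\to-\infty}U\le\eta/\chi$ and $\limsup_{x\to-\infty}U\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos-thm}(2)]
The same diagonal argument, applied to the words $(k_{-n},\dots,k_n)$, proves the first assertion.

For a periodic sequence, let $\Psi:K\to\cQ$ be the composition of the maps over one period, with $K$ its compact domain. We need a fixed point of $\Psi$, and we argue in the spirit of \cite{PZ}. Write $\cQ=[0,R_*]\times I$, where $I$ is a rectangle in the $(w,L)$-plane, and write $\Psi=(\Psi^1,\Psi^2)$ accordingly. Extend $\Psi^2$ to a continuous map $\cQ\to I$. Browder's theorem \cite{Br} states that, for such a map, the closed set $\{(R,\zeta):\Psi^2(R,\zeta)=\zeta\}$ has a connected subset $\mathcal C$ meeting both $R=0$ and $R=R_*$.

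The $1/n$-neighborhood of $\mathcal C$ in $\cQ$ is path connected, so it contains a crossing. On a subpath in $K$, $\Psi^1$ goes from $0$ to $R_*$. Hence $\Psi^1=R$ at some point $X_n$ of this subpath. Any limit point of $(X_n)$ lies in $K$ and is a fixed point of $\Psi$. Its orbit is the required wave train.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos-thm}(3)]
Here \eqref{threshold} holds and $c\ge3$. Follow the orbits from the arc $\Gamma$ of Lemma \ref{arc-lm} until the first time at which $z'=0$, $R=0$, or $f=1/4$. By Lemma \ref{M-lm}, this time is finite. It is continuous, since all three levels are crossed transversally. The endpoints form a path joining the disjoint faces $z'=0$ and $R=0$. So this path has a subpath $\Gamma'\subset\cM\cap\{f=1/4\}$ joining these two faces.

\smallskip
\noindent\textbf{Step 1.} We show that $\Gamma'\subset\cD$. The backward orbit of a point of $\Gamma'$ is bounded and lies in $\cM$. On it, $w$ is decreasing and $f>(c-1)w\ge2w$. Integrating \eqref{AB} from $-\infty$ gives $A>0$ and $B\ge\frac{c-2}{c-1}w\ge w/2$. Also
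$$
(L-f)'\le2w-L\le-(L-f),
$$
so $L\le f$. On $\Gamma'$ we thus have $z\le L\le1/4$ and $1/8\ge w>f/y\ge1/(4c+4)$. This proves that $\Gamma'\subset\cD$.

\smallskip
\noindent\textbf{Step 2.} We show that $\Gamma'$ is a crossing of $\cD$. Its endpoint with $R=0$ lies in $\cG$ and has $\tau_0=0$. At the other endpoint, $z'=0$, $\sigma<0$, and $z>w>1/(4c)$. Suppose that this point is in $\cG$. Since $R'\ge-w$ and $f'\le-w/2$, we have $R\le R_*+1/2<1$ on $[0,\tau_0]$. As long as $z'\ge0$, we have $z\le R<1$. Then $\sigma$ stays negative by \eqref{sigma}, and so $z''=z-w>0$. Thus $z'\ge0$ on all of $[0,\tau_0]$. It follows that $R(\tau_0)\ge z(0)>R_*$, a contradiction.

\smallskip
\noindent\textbf{Step 3.} By Proposition \ref{key-prop}(4), a subpath of $\Gamma'$ is mapped to a crossing of $\cQ$, and no spike occurs on the way. Given $(k_1,\dots,k_n)$, apply $\Psi_{k_1},\dots,\Psi_{k_n}$ to successive subpaths, and then apply Proposition \ref{key-prop}(5). The resulting orbit has $w>0$, connects $P$ to $O$, and has the code $(k_1,\dots,k_n)$.
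\end{proof}

\section{Uniqueness of fast waves and proof of Theorem \ref{uniq-thm}}

In this section, $\chi>0$ is arbitrary and $c\ge2000(1+\chi)$.

\subsection{An a priori estimate}

The first step of the next proof uses a slowly varying weight, an idea which also underlies the estimates of \cite{HR}.

\begin{lemma}\label{apriori-lm}
Every bounded positive solution of \eqref{profile} satisfies $y\ge c/2$ and $w\le200\chi$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We bound $f$. Fix $x_0$, let $\varphi(x)=\operatorname{sech}((x-x_0)/c)$, and write $\langle g\rangle=\int g\varphi\big/\int\varphi$. Then $|\varphi'|\le\varphi/c$ and $|\varphi''|\le\varphi/c^2$. Since $z=\frac12e^{-|\cdot|}*w$ and $\varphi(x+t)\le e^{|t|/c}\varphi(x)$, Jensen's inequality gives $\langle z^2\rangle\le2\langle w^2\rangle$. Hence $\langle|q|\rangle\le\langle w^2\rangle+\langle w\rangle$.

Testing $q''=cw'+w-\delta w^2$ against $\varphi$ gives
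$$
\delta\langle w^2\rangle\le2\langle w\rangle+c^{-2}\big(\langle w^2\rangle+\langle w\rangle\big).
$$
So $\langle w\rangle^2\le\langle w^2\rangle\le6\chi\langle w\rangle$. It follows that
$$
\langle w\rangle\le6\chi,\qquad\langle w^2\rangle\le36\chi^2,\qquad\langle|f'|\rangle\le42\chi .
$$
From $f=cw-q'$, we get $\langle f\rangle\le c\langle w\rangle+\langle|q|\rangle/c\le7c\chi$. The integral of $\varphi$ over the half-line from $t$ away from $x_0$ is at most $2c\varphi(t)$. So, by Fubini's theorem,
$$
f(x_0)\le\langle f\rangle+2c\langle|f'|\rangle\le91c\chi .
$$
Thus $f\le ca$ on $\RR$, where $a=100\chi\le c/4$.

\smallskip
\noindent\textbf{Step 2.} We bound $z'$ and $w$. The function $g=q+cz'$ satisfies $g'=cz-f\ge c(z-a)$. Where $z\le c$, the inequality $z'\le z$ gives
$$
g\le\tfrac12\big(z^2-(z')^2\big)+cz'\le cz .
$$
Hence $g'\ge c(\min\{g/c,c\}-a)$ everywhere. Since $g$ is bounded, this forces $g\le ca$. On the other hand, $B\ge0$ gives $q\ge-ca/(c-1)$. Therefore $z'\le2a\le c/2$, that is, $y\ge c/2$. Finally, $w'\le ca-cw/2$ and $w$ is bounded, so $w\le2a$.
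\end{proof}

\subsection{Proof of Theorem \ref{uniq-thm}}

\begin{proof}[Proof of Theorem \ref{uniq-thm}]
Theorem \ref{mono-thm} provides a monotone front. Take any two waves with speed $c$, normalized as in Lemma \ref{tail-lm}, and denote their differences by $\tilde w,\tilde f,\tilde z$. Put $\|g\|=\sup_xe^{x/2}|g(x)|$. By Lemma \ref{tail-lm}, $\|\tilde w\|<\infty$. We have
$$
\tilde f(x)=\int_x^\infty\big(1-\delta(w_1+w_2)\big)\tilde w\,dt,\qquad\tilde z=\tfrac12e^{-|\cdot|}*\tilde w,\qquad\tilde w'+y_1\tilde w=\tilde f+w_2\tilde z' .
$$
By Lemma \ref{apriori-lm}, the first two identities give $\|\tilde f\|\le800\|\tilde w\|$ and $\|\tilde z'\|\le\frac43\|\tilde w\|$. Integrating the third from $-\infty$, and using $y_1\ge c/2$, we obtain
$$
\|\tilde w\|\le\frac2{c-1}\big(800+267\chi\big)\|\tilde w\| .
$$
The factor on the right is less than $1$. Hence $\tilde w\equiv0$, and the two waves coincide.
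\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{FZ} J. Fang and X.-Q. Zhao, \emph{Monotone wavefronts of the nonlocal Fisher--KPP equation}, Nonlinearity \textbf{24} (2011), 3043--3054.

\bibitem{HKNT} K. Hasik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, and S. Trofimchuk, \emph{Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions}, arXiv:1504.06902.

\bibitem{HR} C. Henderson and M. Rezek, \emph{Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis}, arXiv:2304.10024.

\bibitem{KY} J. Kennedy and J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2513--2530.

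\bibitem{KWA} T. Kolokolnikov, J. Wei, and A. Alcolado, \emph{Basic mechanisms driving complex spike dynamics in a chemotaxis model with logistic growth}, SIAM J. Appl. Math. \textbf{74} (2014), 1375--1396.

\bibitem{NPR} G. Nadin, B. Perthame, and L. Ryzhik, \emph{Traveling waves for the Keller--Segel system with Fisher birth terms}, Interfaces Free Bound. \textbf{10} (2008), 517--538.

\bibitem{PH} K. J. Painter and T. Hillen, \emph{Spatio-temporal chaos in a chemotaxis model}, Physica D \textbf{240} (2011), 363--375.

\bibitem{PZ} M. Pireddu and F. Zanolin, \emph{Cutting surfaces and applications to periodic points and chaotic-like dynamics}, Topol. Methods Nonlinear Anal. \textbf{30} (2007), 279--319.

\bibitem{SSX} R. B. Salako, W. Shen, and S. Xue, \emph{Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?}, J. Math. Biol. \textbf{79} (2019), 1455--1490.

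\bibitem{Shen} W. Shen, \emph{Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source}, arXiv:2605.04401.

\end{thebibliography}

\end{document}
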